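\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\previewname}{}
\newtheorem*{previewthm}{\previewname}
\newenvironment{preview}[1]{\renewcommand{\previewname}{#1}\begin{previewthm}}{\end{previewthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Billiards and impact systems in o-minimal structures}
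\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an o-minimal expansion of the real field. We show that on a billiard table of any dimension with definable $\cC^3$ boundary, no trajectory makes infinitely many reflections in finite time, and each generalized trajectory is determined by its initial state. Nothing is assumed about curvature or order of contact, and the finiteness statement allows convex corners. We prove the corresponding results for the generalized bicharacteristics of Melrose and Sj\"ostrand, and we extend Ballard's uniqueness theorem for mechanical systems with unilateral constraints from analytic data to definable Lipschitz data. The main step is to show that a trajectory of a definable Lipschitz vector field generates a Hardy field at each finite time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

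\section*{Introduction}
\noindent
In~\cite{Ha77}, Halpern constructed a convex plane billiard table, with continuous and nowhere vanishing curvature, on which a ball makes infinitely many reflections in finite time. Taylor~\cite{Ta76} found the same behavior at a $\cC^\infty$ boundary. Such a trajectory approaches a boundary point tangentially. Run backwards, it leaves that point with the same velocity as a curve gliding along the boundary, so the initial state fails to determine the motion. The classical conditions which exclude this are positive curvature together with bounded third derivatives~\cite{Ha77,Gr90}, finite order of contact with a $\cC^\infty$ boundary~\cite{MS78}, and analyticity~\cite{Pe85,Ba00}.

\medskip\noindent
The boundaries in these counterexamples are assembled from infinitely many pieces. The classical conditions leave open whether the same thing can happen on a table given by a finite formula, say one involving absolute values, real powers, and exponentials. We show that it cannot, in any dimension, if the second derivatives of the boundary are Lipschitz.

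\medskip\noindent
Throughout, $\cR$ is an arbitrary o-minimal expansion of the real field, and ``definable'' means definable in $\cR$ with parameters. A closed set $\Omega\subseteq\R^n$ is a \textbf{definable table} if each point of $\Omega$ has an open neighborhood $O$ such that $O\cap\Omega=\Psi(W\cap P)$, where
\begin{enumerate}
\item[(T1)] $P\subseteq\R^n$ is a closed convex polyhedron with nonempty interior, and
\item[(T2)] $W\subseteq\R^n$ is open and $\Psi\colon W\to O$ is a definable $\cC^2$-diffeomorphism with locally Lipschitz second derivatives.
\end{enumerate}
If $P$ can always be taken to be a half-space, then $\Omega$ \textbf{has no corners}. Two kinds of examples show what is at stake.

\subsection*{Tables with degenerate curvature}
Let $\phi_1,\ldots,\phi_s\colon\R^n\to\R$ be definable $\cC^3$-functions, and suppose that at each point, the functions vanishing there have linearly independent gradients. Then $\{\phi_1\geq0,\ldots,\phi_s\geq0\}$ is a definable table. For $\cR=\R_{\exp}$, the bodies
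\[
|x_1|^p+\cdots+|x_n|^p\ \leq\ 1\quad(p\geq3),\qquad\qquad e^{-1/x_1^2}+\cdots+e^{-1/x_n^2}\ \leq\ \tfrac12
\]
are definable tables without corners. The first has points of zero curvature, and it is not $\cC^\infty$ unless $p$ is an even integer. The second is $\cC^\infty$, but it has tangent lines with infinite order of contact.

\medskip\noindent
At a single smooth wall, it is known to be enough that the normal curvature be monotone along the gliding geodesic; see~\cite[Section 24.3]{Ho85}. This geodesic solves a system of differential equations and is usually not definable, so the o-minimal monotonicity theorem does not apply to it.

\subsection*{Unilateral constraints}
A billiard is a special case of a mechanical system subject to finitely many inequality constraints. Bressan~\cite{Br60} and Schatzman~\cite{Sc78} showed that a $\cC^\infty$ force can produce several motions with the same initial state, even with one degree of freedom. For analytic data, uniqueness was proved in special cases by Percivale~\cite{Pe85} and Schatzman~\cite{Sc98}, and for any number of independent constraints by Ballard~\cite{Ba00}.

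\medskip\noindent
Ballard builds one motion as a convergent power series and compares every other motion with it by an energy estimate, using that the nonzero reaction forces vanish to finite order. We follow the same plan, but both steps need a new argument. A definable force such as $(e^{-1/t},e^{-1/t^2})$ has no useful power series, and its components vanish to infinite order at different rates.

\subsection*{Outline and main results}
After the preliminaries in Section~\ref{sec:prelims}, we prove the following in Section~\ref{sec:lipschitz}.

\begin{preview}{Theorem~\ref{thm:hardy}}
Let $F$ be a definable, locally Lipschitz vector field on an open subset of $\R^n$, and let $x\colon[0,\epsilon)\to\R^n$ be a trajectory of $F$. Then the germs at $0^+$ of the functions $h\circ x$, with $h\colon\R^n\to\R$ definable, form a Hardy field.
\end{preview}

\noindent
For a single first-order equation, statements of this kind belong to the theory of the Pfaffian closure~\cite{Sp99}. For certain piecewise analytic systems, finiteness of the number of switchings is due to Sussmann~\cite{Su82}. Non-oscillation of the trajectories of definable gradient fields was recently established in~\cite{NO26}. Our vector fields need not be gradients, and we use none of these results.

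\medskip\noindent
Section~\ref{sec:impact} deals with \emph{impact systems}: second-order systems with definable, locally Lipschitz data, constrained to a convex polyhedron. Their \emph{motions} may have any impacts which do not increase the kinetic energy. Theorem~\ref{thm:hardy} takes the place of the power series construction, and a Gronwall lemma for Hardy fields handles the flat reactions.

\begin{preview}{Theorem~\ref{thm:unique}}
Each admissible state of an impact system is the initial state of a motion without impacts. Any two motions with the same initial state agree for a positive length of time.
\end{preview}

\noindent
In Section~\ref{sec:billiards}, we specialize to billiards. A \emph{generalized trajectory} may reflect or glide, and its definition puts no restriction on how often it does so.

\begin{preview}{Theorem~\ref{thm:billiards}}
On a definable table, a generalized trajectory of finite length consists of finitely many straight segments and geodesic arcs of boundary faces. If the table has no corners, then each initial state determines exactly one generalized trajectory on $[0,\infty)$.
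\end{preview}

\noindent
Cusps, reentrant corners, and boundaries of lower regularity are not covered; see Remark~\ref{rem:limits}. Section~\ref{sec:bichar} concerns the curves along which singularities of solutions of second-order boundary problems propagate.

\begin{preview}{Theorem~\ref{thm:bichar}}
Let $p$ be a real second-order principal symbol on a smooth manifold with noncharacteristic boundary, and suppose that $p$ is definable near the boundary. Then a generalized bicharacteristic of $p$ is determined by its value at one time, and it has finitely many reflections on each compact interval.
\end{preview}

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and conventions}
Our reference for o-minimality is~\cite{vdD98}. We use ``eventually'' to mean ``for all sufficiently small $t>0$,'' and germs, limits, and the symbols $O$ and $o$ refer to $t\to0^+$. A \textbf{Hardy field} is a field of germs of $\cC^1$-functions which is closed under differentiation. Eventual comparison is a total order on a Hardy field, and each of its elements is eventually monotone. For a nonzero element $f$, we write $f^\dagger\coloneqq\dot f/f$.

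\medskip\noindent
Let $V$ be a finite-dimensional Euclidean space. A germ $z$ with values in $V$ is \textbf{directed} if either $z$ is eventually zero, or $z$ is eventually nonzero and $z/|z|$ has a limit. A continuous germ $u$ with values in $V$ is \textbf{non-oscillating} if for each definable $A\subseteq V$, either $u(t)\in A$ eventually or $u(t)\notin A$ eventually. It is \textbf{generic in $V$} if it eventually avoids each nowhere dense definable subset of $V$.

\begin{lemma}\label{lem:generic}
Generic germs are non-oscillating. If $u$ is non-oscillating and $G$ is a definable map from $V$ to a Euclidean space, then $G\circ u$ is directed.
\end{lemma}
\begin{proof}
The boundary of a definable set is nowhere dense, so the first claim follows from the connectedness of intervals. For the second, we may assume that $G(u)$ is eventually nonzero. Let $h$ be a coordinate of $G(u)/|G(u)|$. For each $r\in\R$, either $h>r$ eventually or $h\leq r$ eventually, so the bounded germ $h$ has a limit.
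\end{proof}

\noindent
Let $w$ be a vector-valued function of bounded variation on an interval. We write $w^+$ and $w^-$ for its right and left limits, $w^*$ for $(w^++w^-)/2$, and $dw$ for its distributional derivative. If $M$ is a Lipschitz function with values in the symmetric matrices, then the product rule reads
\begin{equation}\label{eq:product}
d(w\cdot Mw)\ =\ w\cdot\dot Mw\,dt+2w^*\cdot M\,dw.
\end{equation}

\subsection{Lipschitz graphs}\label{subsec:graphs}
Let $U$ be a linear subspace of $V$, and let $\pi$ and $\pi^\perp$ be the orthogonal projections onto $U$ and $U^\perp$. A \textbf{Lipschitz graph over $U$} is a set
\[
Z\ =\ \big\{u+c(u):u\in U\big\},
\]
where $c\colon U\to U^\perp$ is definable and Lipschitz. The cases $U=\{0\}$ and $U=V$ are allowed. The \textbf{deviation} of $x\in V$ from $Z$ is
\[
\delta_Z(x)\ \coloneqq\ \pi^\perp x-c(\pi x).
\]
We regard $U$ as part of the data of $Z$.

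\begin{fact}[\cite{KP06,Pa08}]\label{fact:cover}
If $\dim V=k\geq1$, then each nowhere dense definable subset of $V$ is contained in a finite union of Lipschitz graphs of dimension $k-1$.
\end{fact}

\noindent
The Lipschitz cell decompositions in these references give graphs of Lipschitz maps over definable subsets of proper subspaces. To get the form above, keep one component $e$ of such a map and extend it by the definable formula $u\mapsto\inf_{u'}\big(e(u')+L|u-u'|\big)$, where $L$ is a Lipschitz constant for $e$.

\medskip\noindent
Let $Z$ and $c$ be as above, and let $L$ now be a Lipschitz constant for $c$. Let $Y$ be a Lipschitz graph inside the space $U$, say the graph of $e$ over $U_0\subseteq U$. Then $Z_Y\coloneqq\{x\in Z:\pi x\in Y\}$ is the Lipschitz graph over $U_0$ of the map $u_0\mapsto e(u_0)+c\big(u_0+e(u_0)\big)$. Directly from the definitions, we have for $x\in V$
\begin{equation}\label{eq:deviation}
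\pi\delta_{Z_Y}(x)\ =\ \delta_Y(\pi x),\qquad\big|\pi^\perp\delta_{Z_Y}(x)-\delta_Z(x)\big|\ \leq\ L\big|\delta_Y(\pi x)\big|.
\end{equation}

\subsection{Polyhedral cones}\label{subsec:cones}
Let $(n_i)_{i\in I}$ be a finite family in $\R^d$, and set
\[
K\ \coloneqq\ \{w\in\R^d:n_i\cdot w\geq0\text{ for all }i\in I\}.
\]
By Farkas' lemma, the dual cone $K^*$ is generated by the $n_i$. By Carath\'eodory's theorem, each $\nu\in K^*$ is a nonnegative combination of a linearly independent subfamily. Using the first such subfamily in a fixed enumeration, we obtain semialgebraic functions $\Lambda_i\colon K^*\to[0,\infty)$, each bounded by a constant multiple of $|\nu|$, with $\nu=\sum_i\Lambda_i(\nu)n_i$.

\begin{lemma}\label{lem:projection}
For $a\in\R^d$ and a positive definite symmetric matrix $M$, let $\Pi=\Pi(M,a)$ be the point $w\in K$ which minimizes $(w-a)\cdot M(w-a)$. Then $\Pi$ is a semialgebraic, locally Lipschitz function of $(M,a)$. Moreover, $\nu\coloneqq M(\Pi-a)$ lies in $K^*$, and $\Lambda_i(\nu)\,n_i\cdot\Pi=0$ for each $i\in I$.
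\end{lemma}
\begin{proof}
The point $\Pi\in K$ is characterized by the inequalities $\nu\cdot(w-\Pi)\geq0$ for $w\in K$. As $K$ is a cone, these say that $\nu\in K^*$ and $\nu\cdot\Pi=0$. Thus, the nonnegative numbers $\Lambda_i(\nu)\,n_i\cdot\Pi$ have sum zero. Also, $\Pi\cdot M\Pi=\Pi\cdot Ma$, so $\Pi$ is locally bounded. If $\Pi'=\Pi(M',a')$, then adding the inequality for $\Pi$ at $w=\Pi'$ to the inequality for $\Pi'$ at $w=\Pi$ gives
\[
(\Pi-\Pi')\cdot M(\Pi-\Pi')\ \leq\ (\Pi-\Pi')\cdot\big(Ma-M'a'+(M'-M)\Pi'\big).
\]
The local Lipschitz bound follows.
\end{proof}

\section{Trajectories of Lipschitz vector fields}\label{sec:lipschitz}
\noindent
We study the deviation of a trajectory from a Lipschitz graph by induction on the dimension of the graph.

\begin{assumption}\label{ass:lipschitz}
Until Theorem~\ref{thm:hardy}, the map $F\colon\R^n\to\R^n$ is definable and Lipschitz, and $x\colon[0,\epsilon)\to\R^n$ is a $\cC^1$-curve with $\dot x=F(x)$.
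\end{assumption}

\begin{lemma}\label{lem:genericbase}
Let $Z\subseteq\R^n$ be a Lipschitz graph over $U$. If $\pi x$ is generic in $U$, then $\delta_Z(x)$ is directed.
\end{lemma}
\begin{proof}
Let $Z$ be the graph of $c$, and put $u\coloneqq\pi x$ and $z\coloneqq\delta_Z(x)$. The claim is clear if $z(0)\neq0$, so assume that $z(0)=0$. The map $c$ is $\cC^1$ on a dense open definable set $D\subseteq U$, and $u(t)\in D$ eventually. For $u'\in D$, set
\[
G(u')\ \coloneqq\ \pi^\perp F\big(u'+c(u')\big)-Dc(u')\,\pi F\big(u'+c(u')\big),
\]
and let $G$ be zero off $D$. The germ $g\coloneqq G\circ u$ is continuous and bounded, and it is directed by Lemma~\ref{lem:generic}. Eventually, $\dot z=\pi^\perp F(x)-Dc(u)\,\pi F(x)$. Since $x-\big(u+c(u)\big)=z$, since $F$ is Lipschitz, and since $Dc$ is bounded, there is a constant $C$ with
\[
|\dot z-g|\ \leq\ C|z|.
\]
Put $\sigma(t)\coloneqq\int_0^t|g|$. Gronwall's inequality gives $|z(t)|\leq e^{Ct}\sigma(t)$. If $g$ is eventually zero, then so is $z$. Otherwise, $\sigma$ is positive and increasing, so
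\[
\Big|z(t)-\int_0^tg\Big|\ \leq\ Cte^{Ct}\sigma(t)\ =\ o\big(\sigma(t)\big).
\]
Hence, $z/\sigma$ tends to the unit vector $\lim g/|g|$.
\end{proof}

\noindent
The genericity hypothesis can be dropped, because when it fails, a graph of smaller dimension already determines the direction.

\begin{proposition}\label{prop:directed}
The germ $\delta_Z(x)$ is directed for every Lipschitz graph $Z\subseteq\R^n$.
\end{proposition}
\begin{proof}
Let $Z$ be a graph over $U$. We use induction on $k=\dim U$. By Lemma~\ref{lem:genericbase}, we may assume that $u\coloneqq\pi x$ is not generic in $U$. Then $k\geq1$, and Fact~\ref{fact:cover} provides a Lipschitz graph $Y\subseteq U$ of dimension $k-1$ such that $u(t)\in Y$ for arbitrarily small $t>0$.

By induction, $\zeta\coloneqq\delta_{Z_Y}(x)$ is directed. If $\zeta$ is eventually zero, then so is $\delta_Z(x)$, by~\eqref{eq:deviation}. Otherwise, let $\omega\coloneqq\lim\zeta/|\zeta|$. Since $\pi\zeta=\delta_Y(u)$ vanishes at arbitrarily small positive times, we have $\pi\omega=0$, that is, $\delta_Y(u)=o(|\zeta|)$. Now~\eqref{eq:deviation} gives $\delta_Z(x)=\zeta+o(|\zeta|)$, so $\delta_Z(x)$ is directed.
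\end{proof}

\begin{theorem}\label{thm:hardy}
Let $F$ be a definable, locally Lipschitz vector field on an open subset of $\R^n$, and let $x\colon[0,\epsilon)\to\R^n$ be a trajectory of $F$. Then $x$ is non-oscillating, and the germs of the functions $h\circ x$, with $h\colon\R^n\to\R$ definable, form a Hardy field.
\end{theorem}
\begin{proof}
After composing $F$ with the nearest point retraction onto a small closed ball around $x(0)$ and decreasing $\epsilon$, we are in the situation of Assumption~\ref{ass:lipschitz}. Take a Lipschitz graph $Z$ of least dimension which eventually contains $x(t)$; possibly $Z=\R^n$. Say that $Z$ is the graph of $c$ over $U$, and put $u\coloneqq\pi x$.

We claim that $u$ is generic in $U$. This is trivial if $U=\{0\}$. Otherwise, let $Y\subseteq U$ be a Lipschitz graph of dimension $\dim U-1$. The germ $\delta_{Z_Y}(x)$ is directed by Proposition~\ref{prop:directed}, and it is not eventually zero, by the choice of $Z$. Thus, $x(t)\in Z\setminus Z_Y$ eventually, so $u(t)\notin Y$ eventually. The claim follows from Fact~\ref{fact:cover}. By Lemma~\ref{lem:generic}, $u$ is non-oscillating, and therefore so is $x=u+c(u)$.

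The germs $h\circ x$ form a ring. Each of them is eventually zero or eventually nonzero, so this ring is a field. Given $h$, the $\cC^1$ cell decomposition theorem partitions $\R^n$ into finitely many cells, on each of which $h$ agrees with a definable $\cC^1$-function $\tilde h$ on an open neighborhood of the cell. One of these cells eventually contains $x(t)$. Thus, $h\circ x$ is eventually $\cC^1$, and its derivative $(\nabla\tilde h\cdot F)\circ x$ lies in the field.
\end{proof}

\begin{remark}
H\"older continuity would not suffice. For rational $\alpha\in(0,1)$, the semialgebraic equation $\dot z=(1+i)|z|^{-\alpha}z$ in the complex plane has the solution $z=(\alpha t)^{(1+i)/\alpha}$, which spirals out of the origin.
\end{remark}

\section{Impact systems}\label{sec:impact}

\begin{definition}\label{def:impact}
An \textbf{impact system} consists of a definable open set $W\subseteq\R^m\times\R^d$, a polyhedron
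\[
P\ =\ \big\{q\in\R^d:\ell_1(q)\geq0,\ldots,\ell_s(q)\geq0\big\},
\]
where $\ell_i$ is affine with gradient $n_i\neq0$, and definable, locally Lipschitz maps
\[
a\colon W\times\R^d\to\R^d,\qquad b\colon W\times\R^d\to\R^m,\qquad M\colon W\to\R^{d\times d},
\]
where the values of $M$ are symmetric and positive definite. A \textbf{motion} is a Lipschitz curve $(y,q)\colon[t_0,t_1]\to W$ such that $q$ takes values in $P$, the velocity $\dot q$ has bounded variation, and:
\begin{enumerate}
\item[(M1)] $\dot y=b(y,q,\dot q)$ almost everywhere;
\item[(M2)] there are finite nonnegative Borel measures $\mu_i$ on $(t_0,t_1)$, with $\mu_i$ carried by $\{t:\ell_i(q(t))=0\}$, such that
\[
M(y,q)\big(d\dot q-a(y,q,\dot q)\,dt\big)\ =\ \sum_in_i\mu_i;
\]
\item[(M3)] $\dot q^+\cdot M(y,q)\dot q^+\leq\dot q^-\cdot M(y,q)\dot q^-$ everywhere on $(t_0,t_1)$.
\end{enumerate}
The motion is \textbf{elastic} if equality always holds in (M3). An \textbf{impact} is a time at which $\dot q^+\neq\dot q^-$.
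\end{definition}

\noindent
Lagrange's equations with independent frictionless unilateral constraints take this form in local coordinates which include the constraint functions. There, $M$ is the mass matrix, $y$ is time, and the $\mu_i$ are the reactions. For $\cR=\R_{\mathrm{an}}$, this includes the analytic systems of~\cite{Ba00}, after restricting to a bounded set of states. We allow $m=0$, and we do not require the $n_i$ to be linearly independent.

\medskip\noindent
The \textbf{initial state} of a motion is $\big(y(t_0),q(t_0),\dot q^+(t_0)\big)$. A triple $(y_0,q_0,v_0)\in W\times\R^d$ is an \textbf{admissible state} if $q_0\in P$ and $n_i\cdot v_0\geq0$ whenever $\ell_i(q_0)=0$. The initial state of any motion is admissible.

\begin{lemma}\label{lem:work}
For any motion, the measure $\sum_i(n_i\cdot\dot q^*)\mu_i$ is nonpositive.
\end{lemma}
\begin{proof}
There are countably many impacts. At each of them, the mass of this measure is $\dot q^*\cdot M(\dot q^+-\dot q^-)$ by (M2), and this is nonpositive by (M3). At any other time $t\in(t_0,t_1)$, the curve $q$ is differentiable with derivative $\dot q^*(t)$. If $\ell_i(q(t))=0$ at such a time, then $t$ is an interior minimum of $\ell_i\circ q$, so $n_i\cdot\dot q^*(t)=0$.
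\end{proof}

\subsection{A motion without impacts}
Fix an impact system and an admissible state $(y_0,q_0,v_0)$, and set
\[
I\ \coloneqq\ \big\{i:\ell_i(q_0)=0\text{ and }n_i\cdot v_0=0\big\}.
\]
If $i\notin I$, then $\ell_i(q)$ is eventually positive along any curve $q$ which starts at $q_0$ with right derivative $v_0$. For the constraints in $I$, we use Gauss's principle of least constraint, in the unilateral form due to Moreau~\cite{Mo66}.

\begin{proposition}\label{prop:smooth}
There are $\epsilon>0$ and a motion $(\bar y,\bar q)$ on $[0,\epsilon]$ with initial state $(y_0,q_0,v_0)$ such that:
\begin{enumerate}
\item $\bar q$ is $\cC^2$, and on $(0,\epsilon]$ each $\ell_i(\bar q)$ is either identically zero or positive;
\item $n_i\cdot\dot{\bar q}\geq0$ for all $i\in I$;
\item there are a set $J\subseteq I$, with $\ell_i(\bar q)=0$ for $i\in J$, and bounded positive $\cC^1$-functions $(\lambda_i)_{i\in J}$ on $(0,\epsilon]$, whose germs lie in a common Hardy field, such that
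\[
M(\bar y,\bar q)\big(\ddot{\bar q}-a(\bar y,\bar q,\dot{\bar q})\big)\ =\ \sum_{i\in J}\lambda_in_i.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Pi$ and $\Lambda_i$ be associated to $(n_i)_{i\in I}$ as in Subsection~\ref{subsec:cones}. By Lemma~\ref{lem:projection}, the system
\[
\dot y\ =\ b(y,q,v),\qquad\dot q\ =\ v,\qquad\dot v\ =\ \Pi\big(M(y,q),a(y,q,v)\big)
\]
is definable and locally Lipschitz. Let $(\bar y,\bar q,\dot{\bar q})$ be its solution starting at $(y_0,q_0,v_0)$. For $i\in I$, we have $n_i\cdot\ddot{\bar q}\geq0$, and integration gives (2) and $\ell_i(\bar q)\geq0$. Thus, $\bar q$ takes values in $P$ if $\epsilon$ is small.

For $i\in I$, let $\lambda_i$ be the value of $\Lambda_i\big(M(\Pi-a)\big)$ along this solution. By Theorem~\ref{thm:hardy}, the germs of the $\lambda_i$ and of the $\ell_i(\bar q)$ lie in one Hardy field. After decreasing $\epsilon$, each of these functions is therefore $\cC^1$ and either identically zero or positive on $(0,\epsilon]$. This gives (1). Let $J$ be the set of $i\in I$ for which $\lambda_i$ is positive. For $i\in J$, Lemma~\ref{lem:projection} gives $n_i\cdot\ddot{\bar q}=0$ throughout $(0,\epsilon]$, so $\ell_i(\bar q)=0$. This gives (3), and it shows that (M2) holds with $\mu_i=\lambda_i\,dt$ for $i\in J$ and $\mu_i=0$ otherwise.
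\end{proof}

\subsection{A Gronwall lemma for Hardy fields}
The energy estimate below involves the logarithmic derivatives $\lambda_i^\dagger$, which need not be integrable or even $O(1/t)$. We remove them one at a time, in increasing order.

\begin{lemma}\label{lem:gronwall}
Let $(\lambda_i)_{i\in J}$ be finitely many bounded positive elements of a Hardy field. Let $E\geq0$ be right continuous and of locally bounded variation on $(0,\epsilon)$, with $E=o(1)$. Suppose that there are continuous functions $r_i\geq0$ and a constant $C>0$ with
\[
\sum_{i\in J}\lambda_ir_i\ \leq\ E,\qquad r_i\ \leq\ C\sqrt E,\qquad dE\ \leq\ \Big(CE+\sum_{i\in J}\dot\lambda_ir_i\Big)dt.
\]
Then $E$ is eventually zero.
\end{lemma}
\begin{proof}
If $\lambda_i$ has a positive limit, then $\log\lambda_i$ is eventually monotone and bounded, so $\lambda_i^\dagger$ is integrable near $0$; moreover, $\dot\lambda_ir_i\leq|\lambda_i^\dagger|E$. Let $h$ be the sum of $C$ and of these functions $|\lambda_i^\dagger|$. The remaining $\lambda_i$ tend to $0$, so they are increasing. Renumber them as $\lambda_1,\ldots,\lambda_k$, and put $\lambda_0\coloneqq1$, in such a way that eventually
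\[
0\ =\ \lambda_0^\dagger\ \leq\ \lambda_1^\dagger\ \leq\ \cdots\ \leq\ \lambda_k^\dagger.
\]
For $j\leq i$, the quotient $\lambda_i/\lambda_j$ is nondecreasing, so $\lambda_i=O(\lambda_j)$. We also have
\begin{equation}\label{eq:hopital}
\frac{d}{dt}\frac{\lambda_i}{\sqrt{\lambda_j}}\ =\ \frac{\lambda_i}{\sqrt{\lambda_j}}\Big(\lambda_i^\dagger-\frac12\lambda_j^\dagger\Big)\ \geq\ \frac{\dot\lambda_i}{2\sqrt{\lambda_j}}\ \geq\ 0.
\end{equation}

Let $0\leq j\leq k$, and suppose that $E=o(\lambda_j)$. We claim that eventually
\begin{equation}\label{eq:step}
\sqrt E\ \leq\ 4C\sum_{j<i\leq k}\lambda_i.
\end{equation}
Since $\sum_{1\leq i\leq j}\dot\lambda_ir_i\leq\lambda_j^\dagger E$, our hypotheses give
\[
d\Big(\frac E{\lambda_j}\Big)\ \leq\ \bigg(h\,\frac E{\lambda_j}+C\sqrt{\frac E{\lambda_j}}\sum_{j<i\leq k}\frac{\dot\lambda_i}{\sqrt{\lambda_j}}\bigg)dt.
\]
Let $S(t)<\infty$ be the supremum of $E/\lambda_j$ on $(0,t]$. Integrating from $0$ and using~\eqref{eq:hopital}, we obtain
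\[
S(t)\ \leq\ S(t)\int_0^th+2C\sqrt{S(t)}\sum_{j<i\leq k}\frac{\lambda_i(t)}{\sqrt{\lambda_j(t)}}.
\]
Once $\int_0^th\leq1/2$, this implies~\eqref{eq:step}.

If $j<k$, then~\eqref{eq:step} gives $E=O(\lambda_{j+1}^2)=o(\lambda_{j+1})$. As $E=o(\lambda_0)$ by assumption, induction shows that~\eqref{eq:step} holds for $j=k$, where the sum is empty.
\end{proof}

\subsection{Uniqueness and finiteness}

\begin{theorem}\label{thm:unique}
Each admissible state of an impact system is the initial state of a motion without impacts. Any two motions with the same initial state agree for a positive length of time.
\end{theorem}
\begin{proof}
Let $(\bar y,\bar q)$, $J$, and $\lambda_i$ be as in Proposition~\ref{prop:smooth}, and let $(y,q)$ be any motion with the same initial state at time $0$. It is enough to show that these two motions eventually agree. Take $\epsilon$ so small that both are defined on $[0,\epsilon]$ and that $\ell_i(q)>0$ on $(0,\epsilon]$ for $i\notin I$. Then $\mu_i=0$ on $(0,\epsilon)$ for $i\notin I$.

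Write $M$ and $a$ for the values of these maps along $(y,q)$, and $\bar M$ and $\bar a$ for their values along $(\bar y,\bar q)$. Put $w\coloneqq\dot q^+-\dot{\bar q}$, and for $i\in J$, put
\[
r_i\ \coloneqq\ \ell_i(q)\ =\ n_i\cdot(q-\bar q)\ \geq\ 0.
\]
We consider the relative energy
\[
E\ \coloneqq\ \frac12\big(w\cdot Mw+|q-\bar q|^2+|y-\bar y|^2\big)+\sum_{i\in J}\lambda_ir_i.
\]
It tends to $0$ with $t$, and each of $|w|$, $|q-\bar q|$, $|y-\bar y|$, and $r_i$ is at most $C\sqrt E$. Here and below, $C$ is a constant which may increase from line to line. Subtracting the two equations of motion gives
\[
M\,dw\ =\ \sum_{i\in I}n_i\mu_i-\sum_{i\in J}\lambda_in_i\,dt+R\,dt,\qquad R\ \coloneqq\ M(a-\bar a)+(\bar M-M)\bar M^{-1}\sum_{i\in J}\lambda_in_i.
\]
The data are locally Lipschitz and the $\lambda_i$ are bounded, so $|R|\leq C\sqrt E$. By Lemma~\ref{lem:work} and Proposition~\ref{prop:smooth}(2),
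\[
\sum_{i\in I}(n_i\cdot w^*)\mu_i\ =\ \sum_{i\in I}(n_i\cdot\dot q^*)\mu_i-\sum_{i\in I}(n_i\cdot\dot{\bar q})\mu_i\ \leq\ 0.
\]
As $M$ is Lipschitz in $t$ and $n_i\cdot w=\dot r_i$ almost everywhere for $i\in J$, the product rule~\eqref{eq:product} yields
\[
\frac12d(w\cdot Mw)\ \leq\ \Big(CE-\sum_{i\in J}\lambda_i\dot r_i\Big)dt.
\]
By (M1), the derivative of $|q-\bar q|^2+|y-\bar y|^2$ is at most $CE$. Adding the derivative of $\sum\lambda_ir_i$ cancels the terms $\lambda_i\dot r_i$, and we arrive at
\[
dE\ \leq\ \Big(CE+\sum_{i\in J}\dot\lambda_ir_i\Big)dt.
\]
By Lemma~\ref{lem:gronwall}, $E$ is eventually zero.
\end{proof}

\noindent
A motion \textbf{obeys the impact law $\Phi$} if $\dot q^+=\Phi(y,q,\dot q^-)$ at all interior times. In the next corollary, $\Phi$ need be neither continuous nor definable.

\begin{corollary}\label{cor:law}
Two motions on $[t_0,t_1]$ which have the same initial state and obey the same impact law are equal.
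\end{corollary}
\begin{proof}
Let $t$ be the last time up to which they agree. If $t<t_1$, then their restrictions to $[t,t_1]$ have the same initial state, and Theorem~\ref{thm:unique} contradicts the choice of $t$.
\end{proof}

\begin{corollary}\label{cor:elastic}
Let $(y,q)$ be an elastic motion on $[t_0,t_1]$. Then there is a finite set $T\subseteq[t_0,t_1]$ such that on each component of $[t_0,t_1]\setminus T$, the curve $q$ is $\cC^2$ and the set $\{i:\ell_i(q)=0\}$ is constant. In particular, there are only finitely many impacts.
\end{corollary}
\begin{proof}
Let $t\in[t_0,t_1)$. By Theorem~\ref{thm:unique} and Proposition~\ref{prop:smooth}(1), the two properties hold on some interval $(t,t+\epsilon)$. Since the motion is elastic, its time reversal is a motion of the impact system with data $a(y,q,-v)$, $-b(y,q,-v)$, and $M$. Thus, for $t\in(t_0,t_1]$, the properties also hold on some interval $(t-\epsilon,t)$. We conclude by compactness.
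\end{proof}

\section{Billiards}\label{sec:billiards}
\noindent
Throughout this section, $\Omega\subseteq\R^n$ is a definable table. We call the maps $\Psi$ in (T2) \textbf{charts}, and we call the images of the relatively open proper faces of $P$ \textbf{boundary faces}. For $x\in\Omega$, let $N_x$ be the dual of the tangent cone of $\Omega$ at $x$. If $x=\Psi(q)$, then $N_x$ is generated by the vectors $D\Psi(q)^{-\top}n_i$ with $\ell_i(q)=0$.

\begin{definition}
A \textbf{generalized trajectory} is a Lipschitz curve $x$ from an interval into $\Omega$, with $|\dot x|=1$ almost everywhere, such that on the interior of the interval, $\dot x$ has locally bounded variation and
\[
d\dot x\ =\ \nu\,|d\dot x|,\qquad\text{where }\nu(t)\in N_{x(t)}\text{ for $|d\dot x|$-almost every }t.
\]
\end{definition}

\noindent
Every ordinary billiard trajectory is a generalized trajectory, also when its reflections accumulate at an end of its interval of definition.

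\begin{lemma}\label{lem:bv}
Let $x$ be a generalized trajectory on a bounded interval $(t_0,t_1)$. Then $x$ extends continuously to $[t_0,t_1]$, and $\dot x$ has bounded variation on all of $(t_0,t_1)$.
\end{lemma}
\begin{proof}
The extension exists because $x$ is Lipschitz and $\Omega$ is closed. Take a chart with $x(t_1)=\Psi(q_1)$, let $q'$ be an interior point of $P$, and put $e\coloneqq D\Psi(q_1)(q'-q_1)$. Then $e\cdot D\Psi(q_1)^{-\top}n_i>0$ whenever $\ell_i(q_1)=0$. By continuity, there is $\kappa>0$ with $e\cdot\nu\geq\kappa|\nu|$ for all $\nu\in N_{x(t)}$ and all $t$ near $t_1$. Hence, $\kappa|d\dot x|\leq d(e\cdot\dot x)$ near $t_1$, and the right side has mass at most $2|e|$. The same argument applies at $t_0$.
\end{proof}

\begin{lemma}\label{lem:chart}
Let $\Psi\colon W\to O$ be a chart, and consider the impact system on $W$ with polyhedron $P$, with $m=0$, and with
\[
M(q)\ \coloneqq\ D\Psi(q)^\top D\Psi(q),\qquad a(q,v)\ \coloneqq\ -D\Psi(q)^{-1}D^2\Psi(q)(v,v).
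\]
A curve $x=\Psi(q)\colon[t_0,t_1]\to O$ is a generalized trajectory if and only if $q$ is a motion with $\dot q\cdot M\dot q=1$ almost everywhere. Such a motion is elastic.
\end{lemma}
\begin{proof}
The maps $M$ and $a$ are definable and locally Lipschitz by (T2). We have $|\dot x|^2=\dot q\cdot M\dot q$, and $\dot x$ has bounded variation if and only if $\dot q$ does. In that case,
\[
D\Psi(q)^\top d\dot x\ =\ M(q)\big(d\dot q-a(q,\dot q)\,dt\big).
\]
Thus, (M2) implies the condition on $\nu$. Conversely, if $x$ is a generalized trajectory, then $|d\dot x|$ is finite by Lemma~\ref{lem:bv}. Using Subsection~\ref{subsec:cones} for each of the finitely many possible sets $\{i:\ell_i(q(t))=0\}$, we write $D\Psi(q)^\top\nu$ as a combination of the corresponding $n_i$ with bounded nonnegative Borel coefficients. Multiplying these coefficients by $|d\dot x|$ gives the measures in (M2). Finally, unit speed almost everywhere implies that both sides of (M3) equal $1$.
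\end{proof}

\begin{theorem}\label{thm:billiards}
A generalized trajectory on a bounded interval consists of finitely many straight segments and geodesic arcs of boundary faces; in particular, it has finitely many reflections. If $\Omega$ has no corners, then for each $x_0\in\Omega$ and each unit vector $v_0$ in the tangent cone of $\Omega$ at $x_0$, there is exactly one generalized trajectory on $[0,\infty)$ with $x(0)=x_0$ and $\dot x^+(0)=v_0$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:bv}, we may assume that the interval is compact, and after subdividing it, that the trajectory lies in one chart. By Lemma~\ref{lem:chart} and Corollary~\ref{cor:elastic}, removing finitely many times leaves intervals on each of which $x$ is $\cC^2$ and stays either in the interior of $\Omega$ or in one boundary face. In the first case $\ddot x=0$, and in the second $\ddot x$ is normal to the face. This proves the first statement.

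Now suppose that $\Omega$ has no corners. At interior points of $\Omega$, the velocity of a generalized trajectory does not jump. At a boundary point with inward unit normal $n$, the vectors $\dot x^\pm$ have length $1$, their difference is a multiple of $n$, and $n\cdot\dot x^-\leq0\leq n\cdot\dot x^+$. This forces
\begin{equation}\label{eq:specular}
\dot x^+\ =\ \dot x^--2(n\cdot\dot x^-)n.
\end{equation}
Thus, all generalized trajectories obey the same impact law, and uniqueness follows by applying Corollary~\ref{cor:law} in charts.

For existence, take the motion from Proposition~\ref{prop:smooth}. Its image $x$ under the chart has constant speed, since $\dot x\cdot\ddot x=\sum_{i\in J}\lambda_i\,n_i\cdot\dot{\bar q}=0$, so it is a generalized trajectory. By uniqueness, the generalized trajectories with the given initial state fit together to one on a maximal interval $[0,T)$. If $T$ were finite, then Lemma~\ref{lem:bv} would provide $x(T)$ and $\dot x^-(T)$. We could then continue past $T$ by Proposition~\ref{prop:smooth}, first applying~\eqref{eq:specular} if $x(T)\in\partial\Omega$.
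\end{proof}

\begin{remark}\label{rem:limits}
We do not prove the finiteness statement for arbitrary definable subsets of $\R^n$. The proof uses convexity of the corners for the signs in the energy estimate, and it uses the regularity in (T2) to make $a$ locally Lipschitz. It therefore does not apply at cusps, at reentrant corners, or where the second derivatives of the boundary are not Lipschitz.
\end{remark}

\section{Generalized bicharacteristics}\label{sec:bichar}
\noindent
Let $X$ be a $\cC^\infty$ manifold with boundary, and let $p\colon T^*X\to\R$ be a $\cC^\infty$-function which is a quadratic form on each fiber and is nonzero on the nonzero conormal vectors of $\partial X$. We say that $p$ is \textbf{definable near the boundary} if each boundary point has a chart in which $X$ is given by $x_1\geq0$ and the coefficients of $p$ are definable. This holds, for instance, for the wave operator on $\R\times\{\phi\geq0\}$, where $\phi$ is a definable $\cC^\infty$-function with regular value $0$.

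\medskip\noindent
In such a chart, write points of $T^*X$ as $(x_1,x',\xi_1,\xi')$, and put
\[
y\ \coloneqq\ (x',\xi'),\qquad q\ \coloneqq\ x_1,\qquad v\ \coloneqq\ \partial p/\partial\xi_1.
\]
Near the boundary, the coefficient of $\xi_1^2$ in $p$ is nonzero, so $(y,q,v)$ are coordinates, and $p$ is even in $v$. The Hamilton field of $p$ takes the form
\[
H_p\ =\ b(y,q,v)\cdot\partial_y+v\,\partial_q+a(y,q,v)\,\partial_v
\]
with $a$ and $b$ smooth and definable. At the glancing points, where $q=v=p=0$, the gliding field of Melrose and Sj\"ostrand is $H_p-a\,\partial_v$, and the diffractive points are those with $a>0$. In these coordinates, the definition in~\cite{MS78} and~\cite[Section 24.3]{Ho85} reads as follows.

\begin{definition}
A \textbf{generalized bicharacteristic} is a curve in $\{p=0\}$, defined on an interval minus a set $B$ of \textbf{reflection times}, which is an integral curve of $H_p$ over the interior of $X$ and which satisfies these conditions near the boundary:
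\begin{enumerate}
\item[(B1)] At each $t\notin B$, the curve is differentiable with $\dot y=b$ and $\dot q=v$. Moreover, either $q>0$ and $\dot v=a$, or $q=v=0$ and $\dot v=\max(a,0)$.
\item[(B2)] Each $t\in B$ is isolated in $B$, we have $q>0$ at nearby times, and the left and right limits of the curve at $t$ are of the form $(y,0,-v)$ and $(y,0,v)$ with $v>0$.
\end{enumerate}
\end{definition}

\noindent
This definition allows $B$ to accumulate at glancing points, as it does in Taylor's example. Extend $a$ and $b$ to negative $q$ by replacing $q$ with $\max(q,0)$. Together with $d=1$, $P=[0,\infty)$, and $M=1$, they form an impact system.

\begin{lemma}\label{lem:bichar}
On a compact interval during which a generalized bicharacteristic stays in one such chart, $(y,q)$ is an elastic motion of this system.
\end{lemma}
\begin{proof}
The set $B$ is countable, and $y$, $q$, and $|v|$ extend continuously to it. Thus, $y$ and $q$ are continuous with bounded derivative off a countable set, so they are Lipschitz and (M1) holds. Extend $v$ to $B$ by right continuity, and let $f\coloneqq v-\int a\,dt$. Then $f$ is right continuous, its only discontinuities are upward jumps at the points of $B$, and $\dot f\geq0$ off $B$.

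We claim that $f$ is nondecreasing. After adding $\eta t$ with $\eta>0$ arbitrary, we may assume that $\dot f>0$ off $B$. Suppose that $t'<t''$ and $f(t')>f(t'')$, and choose $\kappa\notin f(B)$ strictly between these values. Let $\tau$ be the supremum of the $t\in[t',t'']$ with $f(t)\geq\kappa$. Since jumps are upward, $f(\tau)\geq\kappa$, so $\tau<t''$. Right continuity now gives $f(\tau)=\kappa$. Hence, $\tau\notin B$ and $\dot f(\tau)>0$, contradicting the choice of $\tau$.

Thus, $df=d\dot q-a\,dt$ is a finite nonnegative measure. It vanishes on the open set where $q>0$, which gives (M2). Equality holds in (M3), since $|v|$ is continuous.
\end{proof}

\begin{theorem}\label{thm:bichar}
Suppose that $p$ is definable near the boundary. Then two generalized bicharacteristics on the same interval which agree at one time agree everywhere. On a compact interval, a generalized bicharacteristic has finitely many reflections, and the times at which it lies over $\partial X$ form a finite union of points and intervals.
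\end{theorem}
\begin{proof}
Over the interior of $X$, the curves are trajectories of a smooth vector field. Near the boundary, Lemma~\ref{lem:bichar} shows that they and their time reversals are motions of impact systems. These motions obey the impact law which replaces $v$ by $|v|$ when $q=0$ and leaves $v$ unchanged when $q>0$. Uniqueness in both directions of time follows from Corollary~\ref{cor:law}, and the finiteness statements follow from Corollary~\ref{cor:elastic}.
\end{proof}

\end{document}
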